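\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\tS}{\widetilde S}
\newcommand{\T}{\mathbf T}
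\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Bounded t-structures, rigid objects and laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any essentially small abelian category, we show that the t-structures on
the bounded derived category lying between the standard one and its $d$th
shift correspond to closed maximal rigid subcategories of a larger category.
For finite dimensional gentle algebras and for tubes, we deduce a
classification of all bounded t-structures by graded geodesic laminations,
with a set of scalars attached to each closed leaf. For a tube of rank $n$
there are $\binom{(d+1)n}{n}$ t-structures in the above range. The case $d=1$
is the theorem of Baur, Buan and Marsh on torsion pairs in tubes.
\end{abstract}

\maketitle

\section*{Introduction}

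The torsion pairs in an abelian category $\A$ can be identified with the
t-structures on $D^b(\A)$ lying between the standard t-structure and its first
shift~\cite{hrs}. We call a t-structure \emph{$d$-intermediate} if it lies
between the standard one and its $d$th shift. If $\A$ is a length category
with finitely many simple objects, then every bounded t-structure is a shift
of a $d$-intermediate one, for some $d$. The aim of this article is to extend
the description of torsion pairs by maximal rigid objects from $d=1$ to all $d$.

Baur, Buan and Marsh~\cite[Thm.\ 4.8]{bbm} proved that the torsion pairs in a
tube $\T$ correspond to the maximal rigid objects in the category
$\overline{\T}$ obtained by adjoining Pr\"ufer and adic modules, and hence to
maximal noncrossing collections of arcs. Their theorem has been generalised in
two directions. Torsion pairs have been parametrised by rigid subsets of the
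Ziegler spectrum, by Angeleri H\"ugel, Laking and Sentieri~\cite{als} for
artinian rings and by Schlegel~\cite{sch} for essentially small abelian
categories. Explicit classifications were given by Baur and Laking~\cite{bl}
in type $\widetilde A$, and by Chan and Demonet~\cite{cd} for all gentle
algebras. These results concern the case $d=1$.

For larger $d$, the bounded t-structures with length heart over a finite
dimensional algebra correspond to silting objects~\cite{ky}; geometric
descriptions in the gentle case are given in~\cite{aps,chang}. This covers
only some of the t-structures, already for the Kronecker algebra~\cite{gkr}.
See~\cite{sun,chen} for weighted projective lines and tubes, and~\cite{hkk}
for stability conditions on Fukaya categories of surfaces. Large cosilting
complexes parametrise a class of t-structures on the unbounded derived
category~\cite{mv}. The difficulty is that for $d\geq 2$ these need not
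restrict to $D^b(\A)$, even over a discrete valuation ring.

Our first result, Theorem~\ref{t:general}, holds for every essentially small
abelian category and every $d$. It states that the $d$-intermediate
t-structures on $D^b(\A)$ are in bijection with the maximal rigid
subcategories of a category $\oD_d$ which are closed in the sense of the
Ziegler topology. For noetherian $\A$, the objects of $\oD_d$ are the
complexes of injective ind-objects in degrees $0,\dots,d$. In the
classifications of~\cite{als,sch}, closedness is automatic. We show that for
$d\geq2$ it has to be imposed.

Our second result, Theorem~\ref{t:main}, classifies all bounded t-structures
when $\A$ is a tube or the module category of a finite dimensional gentle
algebra. They correspond to pairs $(L,P)$. Here $L$ is a graded geodesic
lamination on a hyperbolic surface which is maximal rigid, and $P$ assigns a
set of nonzero scalars to each closed leaf of $L$. Both the bijection and its
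inverse are explicit. For a tube of rank $n$ we find $\binom{(d+1)n}{n}$
t-structures which are $d$-intermediate, and $d=1$ gives back the theorem
of~\cite{bbm}.

The passage from a t-structure to a closed subcategory is in the spirit
of~\cite{laking,mz,als}, and the main content of Theorem~\ref{t:general} is
the converse. In its proof we complete a rigid subcategory by means of a
co-t-structure, an idea used in~\cite{apv}. The idea of attaching sets of
scalars to the closed curves of a lamination is taken from~\cite{cd}. We note
that~\cite{cd} also treats infinite dimensional gentle algebras; of these,
Theorem~\ref{t:main} covers only the oriented cycles, which give the tubes.

Section 1 contains background on purity. The general bijection is proved in
Section 2. Section 3 sets up the geometric model and describes the maximal
rigid laminations, and Section 4 relates them to t-structures. In Section 5 we
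specialise to tubes.

\section{Preliminaries}

Subcategories are full and closed under isomorphism. In a triangulated
category, $\X*\mathcal Y$ is the class of objects $E$ admitting a triangle
$X\to E\to Y\to X[1]$ with $X\in\X$ and $Y\in\mathcal Y$. We write $\X[>0]$
for the union of the $\X[i]$ with $i>0$, and similarly $\X[\leq0]$ and
$\X[\Z]$. The symbol $\perp$ refers to the vanishing of $\Hom$.

A \emph{torsion pair} is a pair $(\U,\V)$ of subcategories closed under
summands such that $\Hom(\U,\V)=0$ and every object lies in $\U*\V$. It is a
\emph{t-structure} if $\U[1]\subseteq\U$, and its heart is then
$\U[-1]\cap\V$. A t-structure is \emph{bounded} if every object has a shift in
$\U$ and a shift in $\V$.

We say that a morphism $f$ \emph{vanishes on} $\X$ (respectively, is
\emph{injective on} $\X$) if $\Hom(f,N)$ is zero (respectively, injective) for
all $N\in\X$. By the ghost lemma (see~\cite{chr}), a composite of $r$
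morphisms vanishing on $\X$ vanishes on $\X*\cdots*\X$, with $r$ factors.

Let $\A$ be an essentially small abelian category and let $\D=D^b(\A)$, with
standard t-structure $(\D^{<0},\D^{\geq0})$ and truncation functors
$\tau^{<m}$, $\tau^{\geq m}$. For $d\geq1$, a t-structure $(\U,\V)$ on $\D$ is
\emph{$d$-intermediate} if $\D^{\geq d}\subseteq\V\subseteq\D^{\geq0}$. We fix
a compactly generated algebraic triangulated category $\oD$ whose subcategory
of compact objects is $\D$, for instance the derived category of a dg
enhancement of $\D$. We put
$$\oD^{\geq m}=(\D^{<m})^\perp,\qquad
\oD_d=\oD^{\geq0}\cap(\oD^{\geq d+1})^\perp .$$
If $\A$ is noetherian, $\oD$ can be taken to be the homotopy category of
complexes of injective ind-objects~\cite{k3}. Then $\oD_d$ consists of the
complexes concentrated in degrees $0,\dots,d$.

Let $\Mod\D$ be the category of contravariant additive functors from $\D$ to
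abelian groups, and put $hM=\Hom(-,M)|_\D$ for $M\in\oD$. An object $N$ is
\emph{pure-injective} if $hN$ is injective.

\begin{lemma}\label{l:purity}
\begin{enumerate}
\item[(a)] If $N$ is pure-injective, then $\Hom(M,N)\cong\Hom(hM,hN)$ for all
$M$. Every injective functor has the form $hN$.
\item[(b)] Every cohomological functor $F$ embeds in $hN$ for a pure-injective
$N$ such that $\Hom(f,N)=0$ whenever $F(f)=0$.
\item[(c)] Let $\C$ be a class of pure-injective objects closed under
products, and let $M\in\oD$. Among the morphisms $m\colon M\to N$ with
$N\in\C$, there is one for which $\ker hm$ is smallest. A morphism $n$ from
$M$ to a pure-injective object factors through $m$ if
$\ker hm\subseteq\ker hn$. In particular, $m$ is a left $\C$-approximation.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is in~\cite[\S1]{k1}. Cohomological functors of either variance are
flat~\cite[Lemma 2.7]{k1}, so the double dual of $F$ with respect to
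$\mathbb Q/\Z$ is injective. This gives (b). For (c), the possible kernels
form a set, and we take the product of one morphism for each of them. The
factorisation follows from (a) and injectivity.
\end{proof}

We also need the following results of Laking and Vit\'oria.

\begin{lemma}\label{l:lv}
Let $\X$ be an extension closed subcategory of $\oD$.
\begin{enumerate}
\item[(a)] If $\X$ is closed under coproducts and pure quotients, then
$(\X,\X^\perp)$ is a torsion pair.
\item[(b)] If $\X$ is closed under products, pure subobjects and $[-1]$, then
$({}^\perp\X,\X)$ is a t-structure.
\end{enumerate}
\end{lemma}

\begin{proof}
The main theorem of~\cite{lv} contains (a), and shows that $\X$ is
preenveloping in (b). It is then reflective~\cite[\S2.1]{lv}, and hence a
coaisle~\cite{kv}.
\end{proof}

\begin{definition}
A subcategory $\C$ of $\oD_d$ is
\begin{itemize}
\item \emph{rigid} if $\Hom(\C,\C[>0])=0$;
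\item \emph{maximal rigid} if it is maximal among the rigid subcategories of
$\oD_d$;
\item \emph{cogenerating} if $\Hom(M,\C[\Z])\neq0$ for every $m$ and every
nonzero $M\in\oD^{\geq m}$;
\item \emph{closed} if there is a set of morphisms in $\D$ such that $\C$
consists of all pure-injective objects on which they vanish.
\end{itemize}
\end{definition}

Thus closed subcategories correspond to closed subsets of the Ziegler
spectrum~\cite{k2}. Every morphism from $X\in\D$ to an object of
$\oD^{\geq d+1}$ factors through $\tau^{\geq d+1}X$. So for pure-injective
$N$, Lemma~\ref{l:purity}(a) gives
\begin{equation}\label{e:window}
N\in\oD_d\iff\Hom(\D^{<0},N)=0=\Hom(\D^{\geq d+1},N).
\end{equation}

\section{t-structures and maximal rigid subcategories}

\subsection{Separating morphisms}

We call a morphism $f\colon X'\to X$ in $\D$ \emph{separating} for $\C$ if it
vanishes on $\C[\leq0]$ and is injective on $\C[>0]$. Such morphisms will
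serve as a first approximation to truncation.

\begin{lemma}\label{l:separating}
A closed subcategory $\C$ of $\oD_d$ is rigid if and only if every object of
$\D$ is the target of a separating morphism.
\end{lemma}

\begin{proof}
Suppose that separating morphisms exist. Let $\phi\colon M\to N[i]$ with
$M,N\in\C$ and $i>0$. If $x\colon X\to M$ with $X\in\D$, and $f\colon X'\to X$
is separating, then $\phi xf=0$ and hence $\phi x=0$. So $h\phi=0$, and
$\phi=0$.

Now let $\C$ be rigid, let $X\in\D$, and fix $j\leq0<i$. Let $\Phi$ be the set
of morphisms in a skeleton of $\D$ which end at $X$ and vanish on $\C[j]$. We
claim that some member of $\Phi$ is injective on $\C[i]$. The set $\Phi$ is
directed, where $f\leq f'$ if $f$ factors through $f'$. If the claim fails,
then for each $f\in\Phi$ there is a nonzero $n_f\colon X\to N_f$ with
$N_f\in\C[i]$ and $n_ff=0$. Consider the cohomological functor
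$$F=\varinjlim_{f\in\Phi}\ \prod_{f'\geq f}hN_{f'}.$$
The $n_f$ define a nonzero element of $F(X)$ which is annihilated by $\Phi$.
Since $\C$ is closed, Lemma~\ref{l:purity}(b) gives a nonzero $n\colon X\to N$
with $N\in\C[i]$ and $n\Phi=0$. By Lemma~\ref{l:purity}(c), $n$ factors
through an object of $\C[j]$. This contradicts rigidity and proves the claim.

By~\eqref{e:window}, $\Hom(X,\C[k])\neq0$ for only finitely many $k$. For
fixed $i>0$, we apply the claim successively for $j=0,-1,\dots$ and compose.
After finitely many steps we obtain $X_i\to X$ which vanishes on $\C[\leq0]$
and is injective on $\C[i]$. Summing over the $i>0$ with $\Hom(X,\C[i])\neq0$
gives a separating morphism.
\end{proof}

\subsection{A bijection}

For a $d$-intermediate t-structure $(\U,\V)$ on $\D$, let $\C_\U$ be the
category of pure-injective objects $N$ with $\Hom(\U,N)=0=\Hom(\V[-1],N)$.

\begin{lemma}\label{l:CU}
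The category $\C_\U$ is a closed, rigid and cogenerating subcategory of
$\oD_d$, and
\begin{equation}\label{e:recover}
\U=\D\cap{}^\perp(\C_\U[\leq0]),\qquad \V=\D\cap{}^\perp(\C_\U[>0]).
\end{equation}
\end{lemma}

\begin{proof}
It is closed by definition, and lies in $\oD_d$ by~\eqref{e:window}. The
truncation morphisms $U\to X$ with $U\in\U$ are separating, so it is rigid.

Let $\HH$ be the heart of $(\U,\V)$, and let $H\colon\D\to\HH$ be the
associated cohomological functor. Suppose $0\neq M\in\oD^{\geq m}$. After
shifting $M$, we may assume that $\Hom(\U,M)=0\neq\Hom(\U[-1],M)$. Then
$F=hM|_{\HH}$ is nonzero and left exact. For $X\in\D$ with truncation $X\to V$
in $\V$, the maps $hM(X)\cong hM(V)\to F(HX)$ define a nonzero morphism
$hM\to FH$. The injective envelope $E$ of $F$ in the category of left exact
functors is exact~\cite[Ch.\ II]{gab}. So $EH$ is cohomological, and it
vanishes on $\U$ and $\V[-1]$. Lemma~\ref{l:purity} now gives a nonzero
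morphism from $M$ to an object of $\C_\U$.

In particular, every nonzero object of $\HH$ has a nonzero morphism to an
object of $\C_\U$. Since $\Hom(X,N)\cong\Hom(HX,N)$ for $X\in\D$ and
$N\in\C_\U$, we obtain~\eqref{e:recover}.
\end{proof}

\begin{lemma}\label{l:cogen}
Let $\C\subseteq\oD_d$ be a rigid cogenerating category of pure-injective
objects, closed under products and summands. Then $\C$ is maximal rigid.
\end{lemma}

\begin{proof}
Given $M=M^0$ in ${}^\perp(\C[>0])$, use left $\C$-approximations to form
triangles
$$M^j\to N^j\to M^{j+1}\to M^j[1],\qquad j\geq0.$$
The long exact sequences show that every $M^j$ lies in ${}^\perp(\C[>0])$.

We first show that if such an $M$ lies in $\oD^{\geq-1}$, then it lies in
$\oD^{\geq0}$. Let $M^\infty$ be the homotopy limit of
$\cdots\to M^2[-2]\to M^1[-1]\to M^0$. Since $N^j[-j]\in\oD^{\geq j}$, the
Milnor sequence gives
\begin{equation}\label{e:holim}
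\Hom(X,M^\infty)\cong\Hom(X,M^j[-j])\quad\text{for }X\in\D^{<j}.
\end{equation}
So $M^\infty\in\oD^{\geq-1}$, and the cone of $M^\infty\to M^j[-j]$ lies in
$\oD^{\geq j-1}$. For $N\in\C$, fixed $i$ and large $j$, it follows that
$\Hom(M^\infty,N[i])\cong\Hom(M^j,N[i+j])=0$. Hence $M^\infty=0$,
and~\eqref{e:holim} with $j=0$ gives $M\in\oD^{\geq0}$.

Now suppose that $M\in\oD_d$ and $\C\cup\{M\}$ is rigid. By the above and
induction, every $M^j$ lies in $\oD^{\geq0}$. Since $\Hom(N^j,M[j])=0$ for
$j\geq1$, there are injections
$$\Hom(M^1,M[1])\hookrightarrow\Hom(M^2,M[2])\hookrightarrow\cdots
\hookrightarrow\Hom(M^{d+1},M[d+1])=0.$$
So the first triangle splits, and $M\in\C$.
\end{proof}

\begin{proposition}\label{p:restrict}
Every closed maximal rigid subcategory $\C$ of $\oD_d$ equals $\C_\U$ for some
$d$-intermediate t-structure $(\U,\V)$ on $\D$.
\end{proposition}

\begin{proof}
Let $\X=\oD^{\geq0}\cap{}^\perp(\C[>0])$ and $\W=\X^\perp$. The category $\X$
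contains $\C$ and $\oD^{\geq d}$. It is closed under $[-1]$, extensions and
coproducts, and under pure quotients by Lemma~\ref{l:purity}(a). So $(\X,\W)$
is a torsion pair. The category $\X\cap\W[-1]$ is rigid, lies in $\oD_d$ and
contains $\C$, so it equals $\C$.

For $V\in\X$, there is a triangle $V'[-1]\to V\to N\to V'$ with $V'\in\X$ and
$N\in\W[-1]$. Then $N\in\X$, so $N\in\C$. Thus $\X\subseteq\X[-1]*\C$. Dually,
$\W\subseteq\C[1]*\W[1]$. By iteration,
\begin{equation}\label{e:filtrations}
\X\subseteq\X[-d]*\C[1-d]*\cdots*\C,\qquad
\W\subseteq\C[1]*\cdots*\C[d]*\W[d].
\end{equation}

\emph{Step 1: every $X\in\D$ is the target of a morphism $f_X$ in $\D$ which
vanishes on $\X$ and is injective on $\C[>0]$.}
Let $X_d\to X$ be a composite of $d$ separating morphisms, and let $f_X$ be
its composite with $\tau^{<d}X_d\to X_d$. It is injective on $\C[>0]$, since
$\Hom(\D^{\geq d},\C[>0])=0$. By~\eqref{e:filtrations} and the ghost lemma,
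any composite $X_d\to X\to V$ with $V\in\X$ factors through an object of
$\X[-d]\subseteq\oD^{\geq d}$. So it is zero on $\tau^{<d}X_d$.

The first paragraph of the proof of Lemma~\ref{l:separating} now shows that
$\X$ consists of the objects of $\oD^{\geq0}$ on which all the $f_X$ vanish.
Hence $\X$ is closed under products and pure subobjects, and
$({}^\perp\X,\X)$ is a t-structure on $\oD$.

\emph{Step 2: this t-structure restricts to $\D$.}
Let $X\to X^1$ be the morphism to the cone of $f_X$. It vanishes on $\C[>0]$,
and every morphism from $X$ to an object of $\X$ factors through it. Repeating
the construction, we obtain a morphism
$$g\colon X\to X^1\to\cdots\to X^d\to\tau^{\geq0}X^d=Z$$
in $\D$ through which every morphism from $X$ to an object of $\X$ factors.
Since $Z[-d]\in\X$, we have $\Hom(Z,\W[d])=0$. By~\eqref{e:filtrations} and
the ghost lemma, $g$ vanishes on $\W$. It therefore factors through an object
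of $\X$.

Let $t\colon X\to V$ be the truncation morphism with $V\in\X$. We have shown
that $t=bg$ and $g=at$ for some $a$ and $b$. The universal property of $t$
gives $ba=1$. So $V$ is a summand of $Z$, and lies in $\D$.

The restricted t-structure $(\U,\V)$ is $d$-intermediate, and
$\C\subseteq\C_\U$. Equality follows from maximality.
\end{proof}

Lemmas~\ref{l:CU} and~\ref{l:cogen} and Proposition~\ref{p:restrict} together
give our first main result.

\begin{theorem}\label{t:general}
Let $\A$ be an essentially small abelian category and let $d\geq1$. The map
$(\U,\V)\mapsto\C_\U$ is a bijection between
\begin{itemize}
\item the $d$-intermediate t-structures on $D^b(\A)$, and
\item the closed maximal rigid subcategories of $\oD_d$.
\end{itemize}
Its inverse is given by~\eqref{e:recover}. A closed rigid subcategory of
$\oD_d$ is maximal rigid if and only if it is cogenerating.
\end{theorem}

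For $d\geq2$, closedness cannot be omitted, even for categories of
pure-injective objects.

\begin{example}
Let $R=K[[t]]$ for a field $K$, let $Q=K((t))$, and take $\A=\module R$ and
$\oD=D(R)$. Let $\C\subseteq\oD_2$ consist of the summands of products of
copies of $Q\oplus R[-1]$. It is rigid, because $Q$ is injective,
$\Hom(Q,R)=0$, and $\Ext^1(F,R)=0$ for flat $F$. If $\Hom(M,\C[\Z])=0$, then
$M\otimes Q=0=M\otimes^{\mathbf L}Q/R$, so $M=0$. Thus $\C$ is maximal rigid
by Lemma~\ref{l:cogen}. If it were closed, it would contain $Q[-1]$, since $Q$
is a direct limit of copies of $R$. But $Q\oplus Q[-1]$ is not rigid.
\end{example}

\section{Gentle algebras and tubes}

\subsection{Geometric model}

Let $S$ be a connected, oriented, complete hyperbolic surface of finite area
with nonempty geodesic boundary. We allow noncompact boundary components, so
the ends of $S$ are cusps and spikes. Let $\eta$ be a line field on $S$ whose
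winding number is zero around each cusp and nonzero along each closed boundary
component. Put $\Gamma=\pi_1(S)$.

We regard the universal cover $\tS$ as a convex subset of the Klein disc. Let
$I$ be the set of $a\in\mathbb R$ such that $e^{2\pi ia}$ is an ideal point of
$\tS$. It is closed and nowhere dense. The components of
$\mathbb R\setminus I$ are called \emph{gaps}; modulo $\Z$, they correspond to
the boundary geodesics of $\tS$. The right endpoint of a gap is called
\emph{marked}. If $a<b$ in $I$, there is a marked point $x$ with $a<x\leq b$.

A \emph{line} is a pair $(a,b)\in I^2$ with $a<b<a+1$. It is an \emph{arc} if
$a$ and $b$ are marked. We give the set of lines the topology induced from
$\mathbb R^2$, and define the shift by $(a,b)[1]=(b,a+1)$. Similar coordinates
are used in~\cite{it}. A line determines a complete geodesic in $\tS$, and two
lines give the same geodesic exactly when they differ by a shift.

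A grading of a curve is a homotopy class of homotopies from $\eta$ to its
tangent line field~\cite{hkk}. The lift of $\eta$ to $\tS$ is homotopic to the
vertical line field, and the geodesic of $(a,b)$ makes an angle $\pi(a+b)$
with the vertical. So lines can be identified with graded geodesics, and
$\Gamma$ acts on them. An element $g$ acts by
$$(a,b)\mapsto(\hat ga,\hat gb)[w],$$
where $\hat g$ is a lift to $\mathbb R$ of its action on the circle. If $g$ is
hyperbolic, we choose $\hat g$ to have fixed points. Then $w$ is, up to sign,
the winding number of the corresponding closed geodesic.

A line is \emph{periodic} if its stabiliser is nontrivial. The orbits of
periodic lines are the graded primitive closed geodesics in $S$. These are not
boundary components, so the coordinates of a periodic line are not marked.

We define two relations, both invariant under $\Gamma$ and the shift:
\begin{align*}
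(u,v)\preceq(a,b)&\iff u\leq a<v\leq b<u+1,\\
(u,v)\prec(a,b)&\iff u<a<v<b<u+1.
\end{align*}
For a set $\bW$ of lines, $c\preceq\bW$ means that $c\preceq c'$ for some
$c'\in\bW$, and similarly with a set on the left. We write $c_n\nearrow c$ if
$c_n$ converges to $c$ with both coordinates nondecreasing.

\begin{lemma}\label{l:lines}
\begin{enumerate}
\item[(a)] We have $c\prec c'$ if and only if $c'\prec c[1]$. The geodesics of
$c$ and $c'$ cross if and only if $c\prec c'[i]$ for some $i$.
\item[(b)] For an arc $Y$, the set $\square Y=\{c:Y\preceq c\}$ is compact and
open.
\item[(c)] For every line $c$ there are arcs $Y_n\nearrow c$. If
$c_n\nearrow c$ and $c\preceq c'$, then $c_n\preceq c'$ for large $n$.
\item[(d)] Let $e$ be periodic. If $c$ has the same first coordinate or the
same second coordinate as $e$, then $e$ lies in the closure of $\Gamma c$.
This applies whenever $e\preceq c$ and $e\not\prec c$.
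\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) follow from the definitions. If $Y=(x,y)$, then
$\square Y=I^2\cap([x,y)\times[y,x+1))$, which gives (b). For (d), apply
powers of an element of the stabiliser of $e$ for which the common endpoint is
repelling.
\end{proof}

\subsection{Categorical description}

Let $K$ be an algebraically closed field. From now on, $\A$ is either a tube
over $K$ or the category $\module A$, where $A\neq K$ is a connected finite
dimensional gentle $K$-algebra. Let $\tD$ be the bounded derived category of
finite dimensional representations of the universal cover of the quiver with
relations. Let $\pi\colon\tD\to\D$ be the push-down functor. We use the known
description of these categories in the following form.

\begin{theorem}\label{t:model}
There is a surface $(S,\eta)$ as above, with $\Gamma$ equal to the covering
group, such that the following hold.
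\begin{enumerate}
\item[(a)] The indecomposable objects of $\tD$ are the arcs, compatibly with
$\Gamma$ and the shift. The space $\Hom(Y,Y')$ is one-dimensional if
$Y\preceq Y'$, and is zero otherwise. A composite of nonzero morphisms
$Y\to Y'\to Y''$ is nonzero if $Y\preceq Y''$.
\item[(b)] The indecomposable objects of $\D$ are the \emph{strings} $\pi Y$,
one for each orbit of arcs, and the \emph{bands} $B_r=B(\gamma,\lambda,r)$,
where $\gamma$ is an orbit of periodic lines, $\lambda\in K^*$ and $r\geq1$.
For fixed $\gamma$ and $\lambda$, the bands form a homogeneous tube, with
triangles $B_r\to B_{r-1}\oplus B_{r+1}\to B_r\to B_r[1]$, where $B_0=0$.
\end{enumerate}
Put $\Lambda(\pi Y)=\Gamma Y$ and $\Lambda(B_r)=\gamma$. Give strings rank $1$
and $B_r$ rank $r$.
\begin{enumerate}
\item[(c)] Let $X,X'$ be indecomposable of ranks $r,r'$, and not both strings.
Let $\iota$ be the number of $\Gamma$-orbits of pairs
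$(c,c')\in\Lambda(X)\times\Lambda(X')$ with $c\prec c'$. Then
$\dim\Hom(X,X')=rr'\iota+\epsilon$. Here $\epsilon=\min(r,r')$ if $X$ is a
band and $X'$ lies in the tube of $X$ or of $X[1]$, and $\epsilon=0$ otherwise.
\end{enumerate}
\end{theorem}

For gentle algebras, the objects are classified in~\cite{bm} and the morphisms
in~\cite{alp}. The translation into curves is~\cite[\S\S2--3]{ops};
see~\cite{hkk,lp,aps} for the line field. To obtain $S$ from the surface
of~\cite{ops}, replace each marked point by a noncompact boundary geodesic,
each boundary segment between marked points by a spike, and each unmarked
boundary component by a closed boundary geodesic. The winding number of the
latter is, up to sign, the length of a cycle of relations. The arc $(x,y)$
stands for the curve joining the two boundary geodesics whose gaps end at $x$
and $y$. Part (a) is the case of a disc, applied to the finite subtrees of the
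universal cover, whose derived categories are of Dynkin type A.

For a tube of rank $n$, the surface is an ideal $n$-gon with one cusp, and
$\eta$ is radial. There are no bands, and the theorem is the usual description
of the linearly oriented quiver of type $A_\infty^\infty$. Coordinates are
given in Section~\ref{s:tube}.

We now attach a pure-injective object to every line $c$. Choose arcs
$Y_n\nearrow c$ with nonzero morphisms $Y_n\to Y_{n+1}$, and let
$F_c=\varinjlim\Hom(-,Y_n)$ in $\Mod\tD$. For an arc $Y$, this gives
$F_Y=\Hom(-,Y)$. For $M\in\oD$, let $\rho M=\Hom(\pi(-),M)\in\Mod\tD$.

\begin{lemma}\label{l:functors}
\begin{enumerate}
\item[(a)] The functor $F_c$ is injective. The space $\Hom(F_c,F_{c'})$ is
one-dimensional if $c\preceq c'$, and is zero otherwise. A nonzero morphism
$F_c\to F_{c'}$ is nonzero at every arc $Y$ with $c,c'\in\square Y$.
\item[(b)] If $X\in\D$ is indecomposable of rank $r$, then
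$\rho X\cong\bigoplus_{c\in\Lambda(X)}F_c^{\,r}$, and $\Gamma$ permutes these
summands as it permutes $\Lambda(X)$.
\item[(c)] There is a pure-injective $N_c\in\oD$ with
$\Hom(-,N_c)\cong\Hom(\rho(-),F_c)$. For indecomposable $X\in\D$, we have
$\Hom(X,N_c[i])\neq0$ if and only if $\Lambda(X)\preceq c[i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{l:lines}(b) and Theorem~\ref{t:model}(a), $F_c(Y)$ is
one-dimensional if $Y\preceq c$ and is zero otherwise, and nonzero morphisms
between arcs in the support of $F_c$ act invertibly. So $F_c$ is the $K$-dual
of its $K$-dual, which is flat, and hence $F_c$ is injective. The remaining
assertions follow from $\Hom(F_c,F_{c'})=\varprojlim F_{c'}(Y_n)$.

(b) The functor $\rho X$ is represented by the pull-up of $X$. For $X=\pi Y$,
this is $\bigoplus_ggY$. A band is a bounded complex of projectives built
along a closed curve. On the universal cover its monodromy can be trivialised,
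so its pull-up is the sum, over $c\in\Lambda(X)$, of $r$ copies of the doubly
infinite string complex $P_c$ along $c$. The covering algebra is locally
bounded and $P_c$ is a bounded complex. Hence the restriction of $\Hom(-,P_c)$
to finitely many arcs is unchanged when $P_c$ is replaced by a sufficiently
long finite substring. These substrings are arcs converging to $c$. So
$\Hom(-,P_c)$ has the description given above for $F_c$, and compatible
nonzero morphisms $Y_n\to P_c$ define an isomorphism between the two functors.

(c) Restriction along $\pi$ is an exact functor $\Mod\D\to\Mod\tD$, so its
right adjoint preserves injectives. Now use Lemma~\ref{l:purity}(a) and parts
(a) and (b).
\end{proof}

\subsection{Rigid sets and laminations}

\begin{definition}
A \emph{rigid set} is a $\Gamma$-invariant set $L$ of lines such that
\begin{itemize}
\item $\ell\not\preceq L[>0]$ for all $\ell\in L$;
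\item for each arc $Y$, we have $Y\preceq L[i]$ for only finitely many $i$.
\end{itemize}
It is \emph{maximal rigid} if it is maximal among rigid sets, and \emph{full}
if $Y\preceq L[\Z]$ for every arc $Y$. A \emph{rigid lamination} is a rigid
set which is closed in the space of lines. We call it \emph{maximal} if it is
a maximal rigid set.
\end{definition}

There are finitely many orbits of simple representations in $\tD$, and they
generate $\tD$. So by~\eqref{e:window}, the second condition says that after a
shift of $L$ all the $N_\ell$ lie in one category $\oD_d$.

The sets $L[i]$ are pairwise disjoint, and by Lemma~\ref{l:lines}(a) no two
geodesics of $L$ cross. If $L$ is closed, then any union of shifts of $L$ is
locally finite and hence closed. The geodesics of $L$, which we call
\emph{leaves}, then form a geodesic lamination $|L|$ of $\tS$. A \emph{closed
leaf} of $L$ is an orbit of periodic lines in $L$.

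\begin{lemma}\label{l:injectives}
Let $\bY$ be a set of arcs and $\bW$ a set of lines, both closed under
$\Gamma$ and $[1]$, and let
$\bV=\{c:\bY\not\preceq c\text{ and }c\not\preceq\bW\}$. Suppose that every
arc has a shift in $\bY$ and a shift in $\bV$. Then
$$L_0=\{\ell\in\bV:\bV\not\preceq\ell[1]\}$$
is a full rigid set.
\end{lemma}

\begin{proof}
Since $\bV[-1]\subseteq\bV$, the hypotheses show that $L_0$ is a rigid set.

Suppose that $(a,b)$ and $(u,v)$ lie in $\bV$, with $(u,v)\preceq(a,b)[1]$.
This means that $a<u\leq b<v\leq a+1$. We claim that $(a,v)$ and $(u,b)$ lie
in $\bV$ whenever they are lines. Indeed, each relation in the left column
below implies the relation in the middle column if the stated inequality
holds, and the one in the right column if it does not:
$$\begin{array}{l|ll|l}
(x,y)\preceq(a,v)&(x,y)\preceq(a,b)&\text{if }y\leq b&(x,y)\preceq(u,v)\\
(x,y)\preceq(u,b)&(x,y)\preceq(a,b)&\text{if }x\leq a&(x,y)\preceq(u,v)\\
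(a,v)\preceq(x,y)&(a,b)\preceq(x,y)&\text{if }x<b&(u,v)\preceq(x,y)\\
(u,b)\preceq(x,y)&(a,b)\preceq(x,y)&\text{if }y<a+1&(u,v)\preceq(x,y)
\end{array}$$

Now let $Y=(x,y)$ be an arc, shifted so that $Y\preceq\bV$ and
$Y[1]\not\preceq\bV$. By Lemma~\ref{l:lines}(b),(c), the set
$\bV\cap\square Y$ is closed under nondecreasing limits. So it has an element
$\ell=(a,b)$ which is maximal for the coordinatewise order. Suppose that
$(u,v)\in\bV$ and $(u,v)\preceq\ell[1]$. If $u<y$, then $(u,b)$ is a larger
element of $\bV\cap\square Y$. If $v<x+1$, then so is $(a,v)$. Otherwise
$y\leq u<x+1\leq v<y+1$, that is, $Y[1]\preceq(u,v)$. All three cases are
impossible, so $\ell\in L_0$.
\end{proof}

\begin{corollary}\label{c:completion}
A rigid set $L$ with all $N_\ell$ in $\oD_d$ is contained in a full rigid set
with the same property.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:injectives} with $\bW=L[>0]$ and with $\bY$ the set of arcs
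in $\tD^{<0}$. Then $\bV$ contains $L$ and all arcs in $\tD^{\geq d}$, so
$L_0$ has the required properties.
\end{proof}

We recall from~\cite[\S I.4.2]{ceg} that each complementary component of a
geodesic lamination in a complete hyperbolic surface of finite area is the
interior of a finite area surface with geodesic boundary. This applies to $S$
by doubling.

Suppose that a component $R$ of $\tS\setminus|L|$ contains exactly one
boundary geodesic $\beta$ of $\tS$. We grade $\beta$ as $(p,q)$, where its gap
runs from $q$ to $p+1$. Then $p$ is marked, and we represent the ideal points
of $R$ in $[p,q]$. The stabiliser of $R$ is that of $\beta$. If it is trivial,
then $R$ is a finite ideal polygon. Otherwise $\beta$ covers a closed boundary
component, and the ideal points of $R$ other than $p$ and $q$ form a doubly
infinite sequence converging to $p$ and $q$. In both cases, consecutive ideal
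points in $[p,q]$ are joined by a leaf.

\begin{proposition}\label{p:maximal}
For a rigid lamination $L$, the following are equivalent:
\begin{itemize}
\item[(i)] $L$ is maximal;
\item[(ii)] $L$ is full;
\item[(iii)] each component of $\tS\setminus|L|$ contains exactly one boundary
geodesic of $\tS$.
\end{itemize}
\end{proposition}

\begin{proof}
If $a<b<b'\leq a+1$, then $(b,b')\preceq(a,b)[1]$. So rigidity gives
\begin{equation}\label{e:spike}
(a,b)\in L[i]\text{ and }(b,b')\in L[i']\quad\Longrightarrow\quad i'\geq i+1.
\end{equation}

Corollary~\ref{c:completion} shows that (i) implies (ii). Assume (ii). If two
boundary geodesics lay in one component, no leaf would separate their gaps,
and the corresponding arc would contradict fullness. Suppose that some
component contains no boundary geodesic. Let $R'$ be the completion of its
image in $S$, with Euler characteristic $\chi$ and $s$ spikes. Cut off the
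cusps and spikes of $R'$, and traverse the boundary with $R'$ on the left. At
a spike, the grading $(a,b)$ of one side continues to the grading $(b,b')$ of
the next. By~\eqref{e:spike} and the invariance of $L$, the winding number of
each boundary curve, counted in half-turns, is at least its number of spikes.
This includes closed leaves and cusps, where both numbers are zero. By the
Poincar\'e--Hopf theorem the winding numbers sum to $2\chi$, so $2\chi\geq s$.
This is impossible, as $R'$ has area $\pi(s-2\chi)>0$. So (iii) holds.

Assume (iii), and suppose that $L'\supsetneq L$ is a rigid set. A member of
$L'\setminus L$ is neither a leaf nor crosses one, so it lies in a component
$R$ as above. It has a shift $c=(u,v)\in L'[i]$ with $p\leq u<v\leq q$.
Suppose that $\beta$ covers a closed boundary component and that $u=p$ or
$v=q$. Then $g^nc[-nw]$ converges to $(p,q)$ for a suitable generator $g$ of
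the stabiliser, where $w\neq0$. An arc $Y\preceq(p,q)$ then satisfies
$Y\preceq L'[i-nw]$ for all large $n$, which is not allowed.

So in all cases $R$ has finitely many ideal points $u=a_0<\cdots<a_k=v$
between $u$ and $v$, with $k\geq2$. Let $(a_{j-1},a_j)\in L[i_j]$. Then
$i_1<i_k$ by~\eqref{e:spike}. But
$(a_0,a_1)\preceq c\preceq(a_{k-1},a_k)$ gives $i_k\leq i\leq i_1$. This
contradiction proves (i).
\end{proof}

\section{t-structures and laminations}

\subsection{The t-structures corresponding to a lamination}

Let $L$ be a maximal rigid lamination, shifted so that
$\mathcal N=\{N_\ell:\ell\in L\}$ lies in some $\oD_d$. We verify the
conditions of Theorem~\ref{t:general}.

\begin{lemma}\label{l:sepL}
Every $X\in\D$ is the target of a separating morphism for $\mathcal N$. If $X$
is a band with $\Lambda(X)\subseteq L[j]$, then $\Hom(X,\mathcal N[i])=0$ for
$i\neq j$.
\end{lemma}

\begin{proof}
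For the second assertion, suppose that $e\preceq\ell[i]$ with $e\in\Lambda(X)$
and $\ell\in L$. As leaves do not cross, Lemma~\ref{l:lines}(d) gives
$e\in L[i]$, so $i=j$. For such a band, either the zero morphism or the
identity is separating.

Let $X$ be any other indecomposable object, of rank $r$, and fix
$c=(u,v)\in\Lambda(X)$. Let $Z=\{\ell\in L[>0]:c\preceq\ell\}$. If $X$ is a
string, then $Z$ is compact. If $X$ is a band, then no leaf shares an endpoint
with $c$, by Lemma~\ref{l:lines}(d). So all members of $Z$ cross $c$, and
those meeting a given compact segment of $c$ form a compact set. In both cases
$Z$ is covered by the translates of a compact subset under the stabiliser of
$c$.

Let $\ell=(a,b)\in Z$. Consider the arcs $Y=(x,y)$ with $b-1<x\leq u$ and
$a<y\leq v$. They satisfy $c,\ell\in\square Y$. The lines $\ell'\in\square Y$
with $c\preceq\ell'$ are those in $[u,y)\times[v,x+1)$. As $Y$ varies, these
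form a downward directed family of compact sets. Their intersection is the set
of lines in $[u,a]\times[v,b]$. Each of these satisfies $\ell'\preceq\ell$,
and so lies outside the closed set $L[\leq0]$. We can therefore choose $Y$
such that
\begin{equation}\label{e:avoid}
\text{no $\ell'\in L[\leq0]$ satisfies both $Y\preceq\ell'$ and $c\preceq\ell'$.}
\end{equation}

Choose finitely many such arcs $Y_k$ so that the translates of the
$\square Y_k$ under the stabiliser of $c$ cover $Z$. Bases of the spaces
$F_c^{\,r}(Y_k)\subseteq\rho X(Y_k)$ define a morphism
$f\colon\bigoplus_k(\pi Y_k)^r\to X$. The image of $\rho f$ is generated by
the spaces $F_{gc}^{\,r}(gY_k)$ with $g\in\Gamma$. Let
$\phi\colon\rho X\to F_\ell$. If $\ell\in L[\leq0]$, then $\phi$ is zero on
these spaces by~\eqref{e:avoid}. If $\ell\in L[>0]$ and $\phi\neq0$, then
$\phi$ is nonzero on some $F^{\,r}_{gc}$, and $g^{-1}\ell\in Z$. Changing $g$
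by an element of the stabiliser of $c$, we may assume that $gY_k\preceq\ell$
for some $k$. Then $\phi$ is nonzero on $F_{gc}^{\,r}(gY_k)$, by
Lemma~\ref{l:functors}(a). So $f$ is separating.
\end{proof}

\begin{lemma}\label{l:cogenL}
The class $\mathcal N$ is cogenerating.
\end{lemma}

\begin{proof}
Suppose that $0\neq M\in\oD^{\geq m}$ and $\Hom(M,\mathcal N[\Z])=0$. Since
strings generate $\D$, the cohomological functor $G=\rho M$ is nonzero. Choose
an arc $Y_0$ and $0\neq z_0\in G(Y_0)$.

Let $\ell\in L[\Z]\cap\square Y_0$. As $F_\ell$ is injective and
$\Hom(G,F_\ell)=0$, the nonzero morphism $F_{Y_0}\to F_\ell$ is nonzero on the
kernel of $z_0\colon F_{Y_0}\to G$. So there is an arc $Y'\preceq\ell$ with a
nonzero morphism $Y'\to Y_0$ annihilating $z_0$. Finitely many of the sets
$\square Y'$ cover $L[\Z]\cap\square Y_0$. The element $z_0$ extends to the
cone of the corresponding morphism $\bigoplus Y'\to Y_0$. Hence there are an
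indecomposable summand $Y_1$ of this cone and $z_1\in G(Y_1)$ with nonzero
restriction to $Y_0$. The composites $Y'\to Y_0\to Y_1$ are zero, so
Lemma~\ref{l:functors}(a) gives
$L[\Z]\cap\square Y_0\cap\square Y_1=\emptyset$.

We repeat this, always choosing a summand for which the restriction to $Y_0$
is nonzero. We obtain $Y_0\to Y_1\to\cdots$ and $z_n\in G(Y_n)$ with nonzero
restriction to $Y_0$, such that
$L[\Z]\cap\square Y_n\cap\square Y_{n+1}=\emptyset$. All $Y_n$ lie in
$\square Y_0$, so $Y_n\nearrow c$ for a line $c$. By Lemma~\ref{l:lines}(c),
$c\not\preceq L[\Z]$.

In particular, $c$ lies in a component $R$ of $\tS\setminus|L|$. We use the
notation introduced before Proposition~\ref{p:maximal}. After shifting $M$, we
have $c=(u,v)$ with $p\leq u<v\leq q$. If $v$ has an immediate predecessor $a$
among the ideal points of $R$ in $[p,q]$, then $c\preceq(a,v)$. If $u$ has
one, then $c\preceq(a,u)[1]$. Neither is possible, so $c=(p,q)$ and $c$ covers
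a closed boundary component.

Since $p$ is marked, we may discard initial terms and assume that
$Y_n=(p,y_n)$ for all $n$. Let $g$ be the generator of the stabiliser of $R$
for which $q$ is attracting, and let $Z_k=(p,\hat g^ky_0)$ for $k\geq0$. For
large $n$ the morphism $Y_0\to Y_n$ factors through $Z_k$, so $G(Z_k)\neq0$.
Put $X=\pi Y_0$. Then $\pi Z_k\cong X[kw']$ for an integer $w'\neq0$. Since
$Y_0\preceq Z_k$, we have $\Hom(X,X[kw'])\neq0$ for all $k\geq0$, which forces
$w'>0$. Now $\Hom(X[kw'],M)\neq0$ for all $k\geq0$ contradicts
$M\in\oD^{\geq m}$.
\end{proof}

For any maximal rigid lamination $L$, define additive subcategories of $\D$ by
\begin{align*}
\U_L&=\add\{X\text{ indecomposable}:\Lambda(X)\not\preceq L[\leq0]\},\\
\V_L&=\add\{X\text{ indecomposable}:\Lambda(X)\not\preceq L[>0]\}.
\end{align*}
Let $P$ be a set of pairs $(\gamma,\lambda)$, where $\gamma$ is a closed leaf
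of $L$ and $\lambda\in K^*$. Let $\B_P$ be the additive closure of the bands
$B(\gamma,\lambda,r)$ with $(\gamma,\lambda)\in P$ and $r\geq1$. We put
$\U_{L,P}=\add(\U_L\cup\B_P)$, and let $\V_{L,P}$ consist of the objects of
$\V_L$ with no nonzero summand in $\B_P$.

\begin{proposition}\label{p:exists}
The pair $(\U_{L,P},\V_{L,P})$ is a bounded t-structure on $\D$.
\end{proposition}

\begin{proof}
We may assume that $\mathcal N\subseteq\oD_d$. Let $\C$ be the smallest closed
subcategory containing $\mathcal N$. It lies in $\oD_d$ by~\eqref{e:window}. A
morphism is injective on a class exactly when the morphism to its cone
vanishes on that class. So morphisms which are separating for $\mathcal N$ are
separating for $\C$. By Lemmas~\ref{l:separating}, \ref{l:sepL}
and~\ref{l:cogenL}, $\C$ is rigid and cogenerating. For $X\in\D$, we have
$\Hom(X,\C)=0$ if and only if $\Hom(X,\mathcal N)=0$. Hence the t-structure
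given by Theorem~\ref{t:general} is $(\U_L,\V_L)$.

By Lemma~\ref{l:sepL}, $\B_P$ lies in its heart. Let $B\in\B_P$ and $X$ be
indecomposable, with $\Hom(B,X)\neq0$. By Theorem~\ref{t:model}(c), either $X$
lies in $\B_P$ or $\B_P[1]$, or $e\prec c$ for some $e\in L$ and
$c\in\Lambda(X)$. In the latter case $c\prec e[1]$, so $X$ lies in neither
$\V_L$ nor $\U_L[1]$. It follows that
$\Hom(\B_P,\V_{L,P})=0=\Hom(\B_P,\U_L[1])$. Therefore
$\Hom(\U_{L,P},\V_{L,P})=0$ and
$$\D=\U_L*\B_P*\V_{L,P}=\U_{L,P}*\V_{L,P}.$$
Finally, $\U_{L,P}[1]\subseteq\U_L\subseteq\U_{L,P}$.
\end{proof}

\subsection{The lamination corresponding to a t-structure}

Let $(\U,\V)$ be a bounded t-structure on $\D$. We say that a string $X$
\emph{meets} a line $c$ if $\Lambda(X)\preceq c$, and that a band $X$
\emph{meets} $c$ if $e\prec c$ for some $e\in\Lambda(X)$. Both are open
conditions on $c$. Let $\bV$ (respectively, $\bW$) be the set of lines met by
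no indecomposable object of $\U$ (respectively, $\V$). These sets are closed
and $\Gamma$-invariant, with $\bV[-1]\subseteq\bV$ and $\bW[1]\subseteq\bW$.
We define
$$L(\U)=\bV\cap\bW[-1].$$
By Theorem~\ref{t:model}(b), if $\U$ or $\V$ contains a band, then it contains
the whole tube of that band.

\begin{lemma}\label{l:growth}
\begin{enumerate}
\item[(a)] If $X\in\V$ is indecomposable, then $\Lambda(X)\not\preceq\bW$.
\item[(b)] If $B\in\U$ is a band and $e\in\Lambda(B)$, then $e[1]\notin\bV$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $X$ is a band, and some $e\in\Lambda(X)$ lies in $\bW$ by
Lemma~\ref{l:lines}(d). Choose an arc $Y\prec e$, and let $\pi Y\to V$ be the
truncation in $\V$. For the bands $B_r$ in the tube of $X$, we have
$\dim\Hom(V,B_r)=\dim\Hom(\pi Y,B_r)\geq r$. For each summand of $V$, the term
$\epsilon$ in Theorem~\ref{t:model}(c) is bounded as $r$ grows. So some
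summand of $V$ meets $e$, a contradiction.

For (b), choose an arc $Y$ with $e\prec Y$, and let $U\to\pi Y$ be the
truncation in $\U$. For $B_r$ in the tube of $B$, we have
$\dim\Hom(B_r,U)=\dim\Hom(B_r,\pi Y)\geq r$. As before, $e\prec c$ for a line
$c$ of some indecomposable summand of $U$. Then $c\prec e[1]$.
\end{proof}

\begin{lemma}\label{l:LUrigid}
The set $L(\U)$ is a rigid lamination.
\end{lemma}

\begin{proof}
The finiteness condition holds because the t-structure is bounded. So it is
enough to show that $\bV\not\preceq\bW$. Suppose that $c\preceq c'$ with
$c\in\bV$ and $c'\in\bW$. By Lemma~\ref{l:lines}(c), there is an arc $Y$ with
$c,c'\in\square Y$. Let $U\to\pi Y\to V$ be the truncation triangle. Let
$\phi\colon\rho\pi Y\to F_Y\to F_c$ be the projection followed by a nonzero
morphism.

If $\phi$ were nonzero on $\rho U$, we would have $e\preceq Y\preceq c$ and
$e\preceq c$, for a line $e$ of an indecomposable summand of $U$. If this
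summand is a band, then the coordinates of $e$ are not marked, so they are
strictly smaller than those of $Y$, and $e\prec c$. In either case the summand
meets $c$, which is impossible.

Since $F_c$ is injective, $\phi$ therefore extends to $\rho V$. The composite
of $\phi$ with $F_c\to F_{c'}$ is nonzero at $Y$, so
$\Hom(\rho V,F_{c'})\neq0$. This contradicts Lemma~\ref{l:growth}(a).
\end{proof}

\begin{lemma}\label{l:LUfull}
The rigid lamination $L(\U)$ is maximal.
\end{lemma}

\begin{proof}
Let $\bY$ be the set of arcs $Y$ with $\pi Y\in\U$, and let
$\bV_0=\{c:\bY\not\preceq c\}$. By Lemma~\ref{l:functors}(b), $\bV_0$ contains
$\Lambda(X)$ for every indecomposable $X\in\V$. By Lemma~\ref{l:injectives},
applied to $\bY$ and the empty set,
$L_0=\{\ell\in\bV_0:\bV_0\not\preceq\ell[1]\}$ is full. We have
$L_0\subseteq\bW[-1]$. By Proposition~\ref{p:maximal}, it is enough to show
that $L_0\subseteq\bV$, that is, that no band $B\in\U$ meets a line
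$\ell\in L_0$.

Suppose that $e=(p,q)\in\Lambda(B)$ and $e\prec\ell$. Then
$e[1]\preceq\ell[1]$, so $e[1]\notin\bV_0$. Hence there is $Y=(x,y)\in\bY$
with $Y\preceq e[1]$, which means that $p<x<q<y<p+1$. Let $g\in\Gamma$ fix $e$
and have $q$ as attracting point. For $n\geq0$, write $g^{-n}Y=(x_1,y_1)$ and
$g^nY=(x_2,y_2)$. Then
$$p<x_1\leq x_2<q<y_2\leq y_1<p+1,$$
and the arcs $Y_n=(x_1,y_2)$ converge to $e$.

Let $Y_n\preceq(u,v)$. If $u\geq x_2$, then $g^nY\preceq(u,v)$. If
$v\geq y_1$, then $g^{-n}Y\preceq(u,v)$. Otherwise $e\prec(u,v)$. So an
indecomposable object with a nonzero morphism from $\pi Y_n$ also has one from
$\pi Y$ or from $B$. Hence $\pi Y_n\in{}^\perp\V=\U$. But $Y_n\prec\ell$ for
large $n$, contradicting $\ell\in\bV_0$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{t:main}
Let $\A$ be a tube, or the module category of a connected finite dimensional
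gentle algebra other than $K$. The map $(L,P)\mapsto(\U_{L,P},\V_{L,P})$ is a
bijection between
\begin{itemize}
\item the pairs $(L,P)$, where $L$ is a maximal rigid lamination and $P$ is a
subset of $\{\text{closed leaves of }L\}\times K^*$, and
\item the bounded t-structures on $D^b(\A)$.
\end{itemize}
The inverse sends $(\U,\V)$ to the lamination $L(\U)$, together with the set
of $(\gamma,\lambda)$ such that $\gamma$ is a closed leaf of $L(\U)$ and
$B(\gamma,\lambda,1)\in\U$.
\end{theorem}

\begin{proof}
Both maps are well defined, by Proposition~\ref{p:exists} and
Lemmas~\ref{l:LUrigid} and~\ref{l:LUfull}.

Start with $(L,P)$. No object of $\U_L$ or $\B_P$ meets a line of $L$, and no
object of $\V_{L,P}$ meets a line of $L[1]$. So $L\subseteq L(\U_{L,P})$, with
equality by maximality. The bands on closed leaves of $L$ lie in $\V_L$, so
those in $\U_{L,P}$ are exactly those in $\B_P$. Thus we recover $(L,P)$.

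Now start with $(\U,\V)$, and let $(L,P)$ be its image. Since
$L[>0]\subseteq\bW$, Lemma~\ref{l:growth}(a) gives $\V\subseteq\V_L$. Hence
$\U_L\subseteq\U$, and so $\U_{L,P}\subseteq\U$. Let $X\in\U$ be
indecomposable and not in $\U_L$. Then $e\preceq\ell[i]$ for some
$e\in\Lambda(X)$, $\ell\in L$ and $i\leq0$. As $\ell[i]\in\bV$, the object $X$
is a band and $e\not\prec\ell[i]$. By Lemma~\ref{l:lines}(d), $e\in L[i]$. If
$i<0$, then $e[1]\in\bV$, contrary to Lemma~\ref{l:growth}(b). So $\Lambda(X)$
is a closed leaf of $L$, and $X\in\B_P$. Hence $\U=\U_{L,P}$.
\end{proof}

\begin{example}
For the Kronecker algebra, $S$ is an annulus with one spike on each side. A
maximal rigid lamination without a closed leaf consists of two geodesics
joining the spikes. Any other one consists of the core and two leaves
spiralling towards it, one from each spike, and the grading of the core
determines the other gradings. Each of the two leaves can spiral in two
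directions. These choices and the set $P\subseteq K^*$ amount to a subset of
$\mathbb P^1(K)$, in agreement with~\cite{gkr}.
\end{example}

\section{The tube case}\label{s:tube}

Let $\A=\T$ be a tube of rank $n$. We label the points of $I$ between two
consecutive lifts of the cusp by $\Z$, and the upper of these two lifts by
$\infty$. Then $\Gamma$ is generated by translation by $n$, and all integers
are marked. Every line is a shift of a unique $(s,t)$ with $s\in\Z$ and
$s<t\leq\infty$. For finite $t$, the string $\pi(s,t)$ is the object of length
$t-s$ denoted by $M_{s,t+1}$ in~\cite{bbm}. We have $(s,t)\preceq(s',t')[i]$
exactly when
\begin{equation}\label{e:tube}
i=0\text{ and }s\leq s'<t\leq t',\qquad\text{or}\qquad
i=1\text{ and }s'<s\leq t'<t.
\end{equation}
By~\eqref{e:window}, the set $\mathbb L_d$ of lines $c$ with $N_c\in\oD_d$
consists of
$$(s,t)[-j]\ \text{ with $t<\infty$ and $0\leq j<d$},\qquad
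(s,\infty)[-k]\ \text{ with $0\leq k\leq d$}.$$

\begin{theorem}\label{t:tube}
The map $L\mapsto(\U_L,\V_L)$ is a bijection from the maximal rigid sets to
the bounded t-structures on $D^b(\T)$. The $d$-intermediate t-structures
correspond to the sets which are maximal among the rigid subsets of
$\mathbb L_d$, and their number is
$$\binom{(d+1)n}{n}.$$
\end{theorem}

\begin{proof}
A geodesic $(s,t)$ which does not cross its translates has $t-s\leq n$ or
$t=\infty$. So every rigid set is locally finite, and hence closed. There are
no closed leaves, and the first assertion follows from Theorem~\ref{t:main}.
The t-structure $(\U_L,\V_L)$ is $d$-intermediate if and only if
$L\subseteq\mathbb L_d$. A set which is maximal among the rigid subsets of
$\mathbb L_d$ is full by Corollary~\ref{c:completion}, and so is maximal rigid
by Proposition~\ref{p:maximal}.

To count these sets, we adapt the polygon model for higher cluster
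categories~\cite{bama}. By Proposition~\ref{p:maximal}, all components of
$\tS\setminus|L|$ are finite polygons, so some leaf ends at the cusp.
By~\eqref{e:tube} and invariance, the integer $k$ is the same for all members
$(s,\infty)[-k]$ of $L$. Fix $k$, which can take $d+1$ values.

Represent $(s,\infty)[-k]$ by the point $ds+k$, and $(s,t)[-j]$ by the chord
$[ds+j,\,dt+j+1]$. Every integer congruent to $k$ modulo $d$ arises once, as
does every chord with integer endpoints whose length is greater than $1$ and
congruent to $1$ modulo $d$. By~\eqref{e:tube}, two chords are compatible with
rigidity exactly when they do not cross. A point and a chord are compatible
exactly when the point is not in the interior of the chord. So we must count
the maximal compatible configurations of period $dn$ containing a point.

Call a chord of the configuration, or a unit interval, a \emph{piece}. The
number of maximal proper pieces below a chord is congruent to $1$ modulo $d$,
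and a chord can be added over some of them if and only if there are more than
$d+1$. The number of maximal pieces between two consecutive points is
divisible by $d$. If it exceeds $d$, a point can be added after the first $d$
of them. If it equals $d$, neither a point nor an outermost chord can be
added. So the configuration is maximal exactly when these numbers are always
$d+1$ and $d$, respectively.

Give a piece of length $dm+1$, together with the chords below it, the weight
$z^m$. The generating function $T$ for these satisfies $T=1+zT^{d+1}$. The
configurations between consecutive points at distance $dm$, with weight $z^m$,
have generating function $E=zT^d=1-1/T$. A periodic configuration is a cyclic
sequence of these with a chosen origin. By Lagrange inversion, their number is
$$[z^n]\frac{zE'}{1-E}=n\,[z^n]\log T=\binom{(d+1)n-1}{n-1}.$$
Multiplying by $d+1$ gives the result.
\end{proof}

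Finally, we compare the case $d=1$ with~\cite{bbm}. The orbits in
$\mathbb L_1$ correspond to the indecomposable objects of $\overline{\T}$,
under
$$(s,t)\mapsto M_{s,t+1},\qquad (s,\infty)\mapsto M_{s,\infty},\qquad
(s,\infty)[-1]\mapsto M_{-\infty,s+1}.$$
Thus the Pr\"ufer and adic modules are two gradings of the geodesics ending at
the cusp. For $c,c'\in\mathbb L_1$, the relation $c\preceq c'[i]$ never holds
with $i\geq2$. By~\eqref{e:tube} and~\cite[Thm.\ 3.3]{bbm}, we have
$\Gamma c\preceq c'[1]$ exactly when $\Ext^1$ from the module of $c$ to that
of $c'$ is nonzero. So Theorem~\ref{t:tube} gives a bijection from the
equivalence classes of maximal rigid objects $U$ in $\overline{\T}$ to the
$\binom{2n}{n}$ torsion pairs in $\T$, with torsion-free class
$\{X\in\T:\Ext^1(X,U)=0\}$. This is the bijection of~\cite[Thm.\ 4.8]{bbm}, up
to applying the Auslander--Reiten translate to the objects of adic type.

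\end{document}
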